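# Maximally cooperative synthesis for arbitrary hierarchies reduces to parity games

Claude

*Autonomous unpublished manuscript*

## Abstract

Bloem, Ehlers and Könighofer synthesize systems that attain, after every history, a highest possible level in a fixed hierarchy of 14 cooperation levels. Their algorithm is exponential in the number of acceptance pairs of the specification automata, and it enumerates the levels.

We give a polynomial-time reduction to parity games that avoids both costs. The enforced properties and their conjunctions must be parity conditions. The properties to be kept possible may be arbitrarily many disjunctions of Streett conditions. With the recent polynomial-time algorithms for parity games, maximally cooperative synthesis then takes polynomial time.

For Rabin automata we obtain the optimal dependence on the number of pairs under the Exponential Time Hypothesis (ETH). For LTL we extend the doubly exponential bound to the hierarchy of all Boolean combinations of arbitrarily many formulas. The implementation is then a sequential circuit, and we prove that explicit machines can need triply exponentially many states. Finally, we show that with plain existential conjuncts an optimal implementation need not exist, and we decide when it does.

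## 1. Previous results

The main theorem of Bloem, Ehlers and Könighofer [1, Theorem 1] concerns one assumption $\mathcal A$, one guarantee $\mathcal G$, and 14 levels. It gives doubly exponential time for LTL. For deterministic Rabin automata with $n$ states and $k$ pairs, its proof gives time $(nk)^{\mathrm{poly}(k)}$. To my knowledge, this is still the best published result on maximal cooperation.

More is known about a single level. In the *obliging games* of Chatterjee, Horn and Löding [2], the system must enforce a strong objective while always keeping a weak objective possible. They reduce these games to Muller games. Hausmann and Piterman [3] give the best algorithms I know of. Their *certificate games* have exponentially many vertices and are solved implicitly by nested fixpoints. For a parity strong objective and a Streett or Rabin weak objective, this takes quasipolynomial time using [4].

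Parity games are solvable in quasipolynomial time [5] and, since 2026, in polynomial time [6]. This does not directly give polynomial time for obliging games: the games of [2] are not parity games, and those of [3] are exponentially large. Theorem 5 below supplies a reduction of polynomial size.

Related work treats cooperation for GR(1) specifications [7, 8] and adaptive synthesis for several finite-trace goals [9, 10].

## 2. Definitions and new results

### Cooperation

Let $I$ and $O$ be the sets of valuations of the input and output signals. We assume there is at least one input signal. A *strategy* is a map $\sigma:I^*\to O$, and the words $h\in I^*$ are its *nodes*. An input sequence $i_0i_1\ldots$ produces the *trace* $(i_0,\sigma(\varepsilon))(i_1,\sigma(i_0))\ldots$.

For a set of traces $\varphi$ there are three *conjuncts*. At a node $h$:

- $\forall\varphi$ holds if every trace through $h$ is in $\varphi$;
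- $\langle E\rangle\varphi$ holds if some trace through $h$ is in $\varphi$;
- $\mathsf G\langle E\rangle\varphi$ holds if $\langle E\rangle\varphi$ holds at $h$ and at every node below $h$.

Traces are always read from the root. The first and third kinds are *hereditary*: they pass from a node to its descendants.

A *hierarchy* is a finite set $D$ of conjuncts. The *level* $\mathrm{Lev}(\sigma,h)$ is the set of conjuncts of $D$ that hold at $h$. A strategy $\sigma$ is *maximally cooperative* if there are no $h$ and $\sigma'$ such that $\sigma'$ agrees with $\sigma$ on the proper prefixes of $h$ and
$$\mathrm{Lev}(\sigma',h)\supsetneq\mathrm{Lev}(\sigma,h).$$

Levels are closed under implication within $D$, so inclusion agrees with the implication order of [1]. Thus Definition 1 of [1] is the case
$$D_0=\{\forall\mathcal A,\ \forall\mathcal G,\ \forall(\mathcal A\to\mathcal G)\}\ \cup\ \{\mathsf G\langle E\rangle\varphi:\varphi\in\{\mathcal A,\mathcal G,\mathcal A\wedge\mathcal G,\mathcal A\to\mathcal G\}\}.$$

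The *complete hierarchy* of $\varphi_1,\dots,\varphi_m$ contains $\forall\beta$ and $\mathsf G\langle E\rangle\beta$ for each of their $2^{2^m}$ Boolean combinations $\beta$.

### Instances

An *instance* consists of a deterministic transition table $\delta:Q\times O\times I\to Q$, an initial state $q_0$ from which all states are reachable, and a hierarchy whose properties are given by acceptance conditions on $Q$. Its total size is $N$. A bounded number of separate automata can be put in this form by taking their product.

A *parity* condition requires the largest priority seen infinitely often to be even. A *Streett* condition is a list of pairs $(R,F)$, each requiring that $F$ be visited infinitely often if $R$ is. A *$\vee$-Streett* condition is a disjunction of Streett conditions. Parity conditions are Streett conditions, and Rabin conditions are $\vee$-Streett conditions.

We use one hypothesis on the enforced properties.

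> **(P)** For every set of $\forall$-conjuncts of $D$, a parity condition on $Q$ defining the intersection of their properties can be computed in time polynomial in $N$.

For example, (P) holds if the enforced properties form a chain of parity conditions.

### Results

**Theorem 1.** Consider instances satisfying (P) in which every other conjunct is $\mathsf G\langle E\rangle\psi$ with $\psi$ a $\vee$-Streett condition. A maximally cooperative strategy exists. One can be computed in time $N^{O(1)}$, as a sequential circuit with $|D|+O(\log N)$ latches.

Its level at the root can be required to contain any given realizable set of conjuncts. If the hierarchy has $\Lambda$ levels, an explicit Moore machine can be computed in time $\Lambda\cdot N^{O(1)}$.

The circuit bound holds even when there are exponentially many levels.

**Corollary 2.**

(a) Given deterministic parity automata for $\mathcal A$, $\mathcal G$, $\mathcal A\to\mathcal G$ and $\mathcal A\wedge\mathcal G$, a maximally cooperative Moore machine for $D_0$ is computable in polynomial time, for any number of priorities. The construction in [1] starts from automata for the same four properties.

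(b) Let $D$ be any hierarchy of hereditary conjuncts over Boolean combinations of Rabin conditions with $k$ pairs in total. A maximally cooperative circuit is computable in time $2^{O(k\log k)}N^{O(1)}$. For $D_0$, the same holds for a Moore machine, and under ETH no algorithm computes such a machine in time $2^{o(k\log k)}N^{O(1)}$.

(c) For LTL formulas of total length $\ell$, a maximally cooperative circuit for their complete hierarchy, or any subset of it, is computable in time $2^{2^{O(\ell)}}$.

Part (c) is false for explicit machines, so it cannot be obtained by any algorithm that outputs one.

**Theorem 3.** For every $m\ge1$ there are $m+2$ LTL formulas of total length $O(m)$ such that every maximally cooperative Moore machine for their complete hierarchy has at least $2^{2^{2^m}-1}$ states.

Expanding the circuit of Corollary 2(c) gives a triply exponential upper bound on the number of states.

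Appendix B of [1] defines a 77-level hierarchy that includes $\langle E\rangle$-conjuncts. Section 5.2 of [1] remarks, without proof, that the theory extends to such conjuncts. We determine what happens.

**Theorem 4.**

(a) There are LTL formulas $\mathcal A,\mathcal G$ for which no strategy, even with infinite memory, is maximally cooperative for the 77-level hierarchy.

(b) Consider instances satisfying (P) whose $\langle E\rangle$- and $\mathsf G\langle E\rangle$-conjuncts have Streett conditions. In time $(2^{|D|}N)^{O(1)}$ one can decide whether a maximally cooperative strategy exists and, if so, compute a Moore machine for one.

The hypotheses of Theorem 1 cannot simply be dropped. Its algorithm decides whether all of $D$ is realizable. That question is NP-hard for one enforced Rabin condition [12], coNP-hard for two enforced parity conditions [13], and NP-hard for one $\mathsf G\langle E\rangle$-conjunct with an arbitrary Emerson–Lei condition [14].

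### Facts used about parity games

In a parity game, Eve has one positional strategy that wins from her whole winning region. With $n$ vertices and $d$ priorities, the region and such a strategy can be computed

- in quasipolynomial time, and in time $(n+2^d)^{O(1)}$ [5] (the latter by padding to the polynomial case $d\le\log n$);
- in polynomial time [6], a result that follows work of OpenAI on mean-payoff games cited there.

We use the preprint [6] only as a black-box solver. With [5] in its place, the polynomial running times that involve solving games become quasipolynomial. The reduction in Theorem 5, Corollary 2(b,c), Theorem 3 and Theorem 4(a) do not depend on [6].

## 3. The reduction to parity games

We work in a slightly more general setting. An *arena* has a finite state set $Q$. Each state $q$ has a finite, possibly empty, set of actions $o$. Each action has a finite nonempty set of inputs $i$, leading to states $\delta(q,o,i)$. The triples $(q,o,i)$ are *edges*, and a *path* is an infinite sequence of consecutive edges. We read a set of states as the set of edges leaving them.

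A strategy from $q$ is a tree whose root has state $q$. Each node selects an action and has one child for each input of that action.

Fix a parity condition $\Phi$ with priorities $p:Q\to\mathbb N$, and *obligations* $(T_j,\Psi_j)$ for $j=1,\dots,r$, where $r\ge1$ and $T_j\subseteq Q$. A strategy is a *solution* if:

- **(S1)** every branch satisfies $\Phi$;
- **(S2)** for every $j$ and every node with state in $T_j$, some branch from that node stays in $T_j$ and satisfies $\Psi_j$.

Every subtree of a solution is a solution.

**Theorem 5.** Assume one of the following.

(a) Every $\Psi_j$ is Streett.

(b) Every $\Psi_j$ is $\vee$-Streett, every $T_j=Q$, and either $r=1$ or every action has at least two inputs.

In polynomial time one can construct a parity game, with priorities in $p(Q)\cup\{0,1\}$ and with $Q$ among its vertices, such that Eve wins from $q$ if and only if there is a solution from $q$. From her positional winning strategy one can compute, in polynomial time, a finite-state machine that gives a solution from every such $q$.

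A turn-based game graph is an arena in which Eve's vertices have one input per action and Adam's vertices have one action. So **obliging games with a parity strong objective and a Streett, Rabin or parity weak objective reduce to parity games in polynomial time.**

As in [3], Eve proposes an entire path and Adam chooses where to leave it. The new step is that Eve never names the path. She proves that one exists by playing the evaluation game of a small monotone circuit. A fairness condition lets her serve the obligations one at a time.

### 3.1 A monotone circuit for nonemptiness

The following lemma is the Streett emptiness test of [14], arranged to use no negation.

**Lemma 6.** Let $H$ be a finite directed multigraph with edge set $E$, a start vertex $v$, and a $\vee$-Streett condition on edges. In polynomial time one can construct a monotone circuit that decides, from the characteristic vector of $Z\subseteq E$, whether some accepting path from $v$ uses only edges of $Z$. If so, an accepting lasso of polynomial length in $Z$ can be found in polynomial time.

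*Proof.* By taking an OR over the disjuncts, it suffices to treat one Streett condition. For $Y\subseteq E$, let $\Gamma(Y)$ consist of the edges $e\in Y$ such that

- $e$ lies on a closed walk in $Y$, and
- for each pair $(R,F)$ with $e\in R$, some closed walk in $Y$ contains both $e$ and an edge of $F$.

The map $\Gamma$ is monotone, and $\Gamma(Y)\subseteq Y$. Reachability in $Y$ has a monotone circuit of polynomial size, by Warshall's algorithm. Edges $a\to b$ and $c\to d$ of $Y$ lie on a common closed walk exactly when $b$ reaches $c$ and $d$ reaches $a$. So $\Gamma$ has a monotone circuit of polynomial size. The same is then true of $Y^*=\Gamma^{|E|}(Z)$, which is a fixed point of $\Gamma$.

The circuit tests whether $v$ reaches, in $Z$, the source of an edge of $Y^*$.

If an accepting path exists, its set $K$ of infinitely recurring edges satisfies $\Gamma(K)=K$. Monotonicity gives $K\subseteq Y^*$, so the test succeeds.

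Conversely, suppose the test succeeds with an edge $e$. Since $Y^*$ is a fixed point, $e$ lies within a strongly connected component of $Y^*$. This component contains an edge of $F$ whenever it contains an edge of $R$. Go to the component and repeat a closed walk through all its edges. This is the required lasso. ∎

### 3.2 Plans

Delete an action at $q$ if, for some $j$, we have $q\in T_j$ but the action has no successor in $T_j$. No solution uses such an action.

Let $E_j$ be the set of edges $(q,o,i)$ such that $q\notin T_j$, or $\delta(q,o,i')\in T_j$ for some $i'\ne i$. Call a path *fair* if, for every $j$, it satisfies $\Psi_j$ or uses $E_j$ infinitely often.

**Lemma 7.**

(i) Every branch of a solution is fair.

(ii) Let $\lambda=(q_t,o_t,i_t)_{t\ge0}$ be fair, and let $q_t\in T_j$. Then either $\lambda$ stays in $T_j$ from time $t$ and satisfies $\Psi_j$, or there are $u\ge t$ and $i\ne i_u$ such that $q_t,\dots,q_u$ and $\delta(q_u,o_u,i)$ all lie in $T_j$.

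*Proof.* (i) Suppose a branch uses $E_j$ only finitely often. From some node on, all its states are in $T_j$, and all children off the branch are outside $T_j$. The witness for (S2) at that node must be the branch itself, so the branch satisfies $\Psi_j$.

(ii) If $\lambda$ leaves $T_j$ after time $t$, let $u$ be the last time before it first does so. The action $o_u$ was not deleted, so some other input leads into $T_j$. If $\lambda$ stays in $T_j$, the claim follows directly from fairness. ∎

A *$j$-plan from $q$* is a fair path from $q$ that satisfies $\Phi$ and, if $q\in T_j$, also stays in $T_j$ and satisfies $\Psi_j$. By Lemma 7(i), every node of a solution starts a branch that is a $j$-plan, for every $j$.

For a path $\lambda$, define
$$\mathrm{Exit}(\lambda)=\Big\{\big(\delta(q_t,o_t,i),\ \max_{s\le t}p(q_s)\big):t\ge0,\ i\ne i_t\Big\}.$$
For $X\subseteq Q\times p(Q)$, put $f_{q,j}(X)=1$ if some $j$-plan $\lambda$ from $q$ has $\mathrm{Exit}(\lambda)\subseteq X$, and $f_{q,j}(X)=0$ otherwise.

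**Lemma 8.** A monotone circuit $C_{q,j}$ for $f_{q,j}$ can be constructed in polynomial time. If $f_{q,j}(X)=1$, a witnessing plan in lasso form can be found in polynomial time.

*Proof.* Build a graph on $Q\times p(Q)$ with start vertex $(q,p(q))$. For each $c$, an arena edge $(s,o,i)$ with target $s'$ gives an edge
$$(s,c)\longrightarrow(s',\max\{c,p(s')\}).$$
If $q\in T_j$, keep only the vertices whose first component is in $T_j$.

Enable the displayed edge when $(\delta(s,o,i'),c)\in X$ for all $i'\ne i$. This is an AND of input variables. A path from the start vertex uses only enabled edges exactly when its projection has all its exits in $X$.

The remaining requirements on a plan form a $\vee$-Streett condition of polynomial size.

- In case (a), the requirement "$\Psi_l$ or infinitely often $E_l$" is Streett: replace each pair $(R,F)$ of $\Psi_l$ by $(R,F\cup E_l)$. Conjoin these for all $l$ with $\Phi$ and, if $q\in T_j$, with $\Psi_j$.
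- In case (b), fairness is automatic. If $r=1$, the plan satisfies $\Psi_1$. Otherwise each $E_l$ contains every edge. Only $\Phi\wedge\Psi_j$ remains, and we add the pairs of $\Phi$ to each disjunct of $\Psi_j$.

Now apply Lemma 6. ∎

### 3.3 Proof of Theorem 5

The game's vertices are the states, the gates of all the circuits $C_{q,j}$, and the shared input variables $(q',c)$.

- At a state $q$, Adam chooses $j$ and moves to the output gate of $C_{q,j}$.
- At an OR gate Eve chooses an argument. At an AND gate Adam does.
- The constant true has a self-loop and priority $0$. The constant false has a self-loop and priority $1$.
- The variable $(q',c)$ has priority $c$ and a single move, to the state $q'$.

All other priorities are $0$. The circuits are acyclic, so a play either ends in a constant or visits states infinitely often.

**From a solution to a winning strategy.** Whenever the play is at a state $q$, Eve holds a node $h$ of the solution with state $q$. When Adam picks $j$, she takes a branch $\lambda$ from $h$ that is a $j$-plan. The output of $C_{q,j}$ is true under the assignment $\mathrm{Exit}(\lambda)$, and she keeps the play on true gates.

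The play reaches either the constant true or a variable $(q',c)\in\mathrm{Exit}(\lambda)$. In the second case there is a node $h'$ strictly below $h$, with state $q'$, such that $c$ is the largest priority from $h$ inclusive to $h'$ exclusive. She continues with $h'$.

If this happens infinitely often, the segments form a branch of the solution. The priorities of the visited variables are the maxima of these segments. By (S1), the largest one occurring infinitely often is even. So Eve wins.

**From a winning strategy to a solution.** Let $\rho$ be a positional strategy that wins from Eve's whole winning region, and let $W$ be the set of states in that region. For $q\in W$, let $X_{q,j}$ be the set of variables reachable under $\rho$ from the output gate, within $C_{q,j}$. Their state components lie in $W$.

The constant false is unreachable under $\rho$. By induction on the circuit, every reachable gate is therefore true under $X_{q,j}$. Lemma 8 gives a lasso $j$-plan $\lambda_{q,j}$ from $q$ with
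$$\mathrm{Exit}(\lambda_{q,j})\subseteq X_{q,j}.$$

The machine works in *phases*. In phase $(q,j)$ it plays the actions of $\lambda_{q,j}$ as long as the inputs agree with that lasso. The first different input leads to some $q'\in W$, and the machine starts phase $(q',j+1)$, with indices modulo $r$. It stores $q$, $j$ and a position on the lasso, so it has polynomial size. From $q\in W$ it starts in phase $(q,1)$.

To check (S1), consider a branch. If it has finitely many phases, it ends with a plan and so satisfies $\Phi$. Otherwise, each phase $(q,j)$ ends with an exit $(q',c)\in X_{q,j}$, where $c$ is the largest priority in the phase. These exits are the variables visited by a play consistent with $\rho$. Hence the branch again satisfies $\Phi$.

To check (S2), take a node with state in $T_j$ and apply Lemma 7(ii) to the current plan. Either the rest of the plan is a witness, or we can reach the start of the next phase while staying in $T_j$. After at most $r$ repetitions, we have either found a witness or reached, within $T_j$, the start of a phase $(q,j)$. In the latter case $\lambda_{q,j}$ completes the witness. ∎

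## 4. Maximal cooperation

### Proof of Theorem 1

Call $L\subseteq D$ *realizable from $q$* if some strategy started in $q$ satisfies $L$ at its root. Write $q_h$ for the state at node $h$. Acceptance conditions ignore finite prefixes. So $\sigma$ is maximally cooperative exactly when, for every $h$, the set $\mathrm{Lev}(\sigma,h)$ is maximal among the sets realizable from $q_h$.

Given $L$, apply Theorem 5(b). Take $\Phi$ from (P), take an obligation $(Q,\psi)$ for each $\mathsf G\langle E\rangle\psi\in L$, and add the trivial obligation $(Q,\mathrm{true})$. Solving the game gives, deterministically and in polynomial time, the states from which $L$ is realizable. It also gives a machine $M_L$ that realizes $L$ from each of them.

For $L$ realizable from $q$, compute $\mathrm{ext}(q,L)$ by scanning $D$ in a fixed order and adding each conjunct that preserves realizability. Subsets of realizable sets are realizable, so the result is a maximal realizable set.

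As in [1], the implementation switches only to higher levels. It stores a triple $(q,L,\mu)$, where $\mu$ is a state of $M_L$ from which $M_L$ realizes $L$ at $q$. Initially $q=q_0$ and $L=\mathrm{ext}(q_0,L_0)$, where $L_0$ is the prescribed set, and $\mu$ is the start state of $M_L$ for $q_0$. In each step it does the following.

1. Produce the output of $M_L$, read the input, and update $q$ and $\mu$. By heredity, $M_L$ still realizes $L$.
2. Compute $L'=\mathrm{ext}(q,L)$. If $L'\ne L$, replace $L$ by $L'$ and start $M_{L'}$ from $q$.

Let $\sigma$ be the resulting strategy, and let $L(h)$ be the set stored at $h$. Along a branch these sets only grow, so there are at most $|D|$ switches. We claim that $L(h)\subseteq\mathrm{Lev}(\sigma,h)$.

Suppose $\forall\varphi\in L(h)$. Every branch through $h$ eventually follows a single machine $M_{L'}$ with $L'\supseteq L(h)$. It therefore satisfies $\varphi$.

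Suppose $\mathsf G\langle E\rangle\psi\in L(h)$, and let $h'$ be at or below $h$. Choose $h''$ at or below $h'$ with $|L(h'')|$ largest. No switch occurs below $h''$, so the whole subtree at $h''$ is generated by $M_{L(h'')}$. It contains a branch satisfying $\psi$, and the corresponding trace passes through $h'$.

This proves the claim. Since $L(h)$ is maximal realizable, $\mathrm{Lev}(\sigma,h)=L(h)$, and $\sigma$ is maximally cooperative. The same argument works for any rule that selects a maximal realizable superset, including the preference orders of [1].

The triple $(q,L,\mu)$ occupies $|D|+O(\log N)$ bits. The output and the next triple are computable in polynomial time, by recomputing $M_L$ when needed. The standard simulation of algorithms by circuits gives the sequential circuit in polynomial time. At most $\Lambda N^{O(1)}$ triples are reachable, and exploring them gives the Moore machine. ∎

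### Proof of Corollary 2

**(a)** Take the reachable product of the four automata. Every conjunction of enforced properties of $D_0$ is equivalent to true, $\mathcal A$, $\mathcal G$, $\mathcal A\to\mathcal G$ or $\mathcal A\wedge\mathcal G$. So (P) holds, and $\Lambda$ is constant.

**(b)** Take the product with a latest appearance record [15] for the $2k$ acceptance sets. The record stores an ordering of the sets and a number $u$. On entering a state, $u$ becomes the last position in the ordering of a set containing that state, or $0$ if there is none. The sets containing the state then move to the front.

On every path, $\limsup u$ is the number of sets visited infinitely often. At sufficiently late times when $u$ has this value, the first $u$ sets are exactly those sets. Given a Boolean combination, assign priority $2u$ if it holds when exactly the first $u$ sets recur, and $2u+1$ otherwise.

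Every Boolean combination is now a parity condition with $O(k)$ priorities, all on one transition table. So (P) holds for an instance of size $2^{O(k\log k)}N^{O(1)}$. All games in the proof of Theorem 1 have $O(k)$ priorities, so the solver of [5] gives the upper bound.

For the lower bound, ETH excludes solving Rabin games with $n$ vertices and $k$ pairs in time $2^{o(k\log k)}n^{O(1)}$ [5, 11]. Encode such a game as an automaton $\mathcal G$, with outputs selecting Eve's moves and inputs selecting Adam's. Let $\mathcal A=\mathrm{true}$.

Then $\forall\mathcal G$ implies all of $D_0$. A maximally cooperative machine therefore enforces $\mathcal G$ exactly when Eve wins. Whether a given machine enforces $\mathcal G$ is a Streett emptiness test on a product graph, which takes polynomial time.

**(c)** An LTL formula $\varphi$ has a deterministic Rabin automaton with $2^{2^{O(|\varphi|)}}$ states and $2^{O(|\varphi|)}$ pairs, computable in doubly exponential time [16, 17]. Take the product of these automata and list the Boolean combinations by truth tables. Then $N=2^{2^{O(\ell)}}$ and $k=2^{O(\ell)}$. Apply (b). ∎

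## 5. Proof of Theorem 3

The environment will list doubly exponentially many sets, each with a bit. Maximal cooperation will force the system to remember all the bits.

### The specification

The inputs are $x_1,\dots,x_m,s,b,e$, and the outputs are $y_1,\dots,y_m,c$. Read $x$ and $y$ as numbers in $U=\{0,\dots,2^m-1\}$.

Let $\tau\le\infty$ be the first position where $e$ holds. Each position before $\tau$ where $s$ holds starts a *block*, which ends just before the next position with $s$ or $e$. A block has

- a *set*, consisting of its values of $x$;
- a *pivot*, its first value of $x$;
- a *bit*, its first value of $b$.

The system's *answer* is its output $(y,c)$ at position $\tau+1$.

Say that $y$ *exposes an error* if there are consecutive blocks with sets $S,S'$, the second with pivot $v$, such that $y\in S$ and
$$y=v\qquad\text{or}\qquad(y>v\ \text{ and }\ y\notin S').$$
A block sequence is *legal* if no $y$ exposes an error.

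Put $\mathrm{val}(S)=\sum_{x\in S}2^x$. In a legal sequence the values strictly increase, because $v\in S'\setminus S$ and every element of $S$ above $v$ lies in $S'$. Conversely, any sequence of nonempty sets with strictly increasing values can be written legally, using the pivots $\max(S\triangle S')$.

Let $\mathit{mid}=\neg s\wedge\neg e$, and define
$$\begin{aligned}
[o]&=\neg e\ \mathsf U\ (e\wedge\mathsf Xo)\quad\text{for an output signal }o,\\
\mathrm{In}(\psi)&=\psi\vee\mathsf X(\mathit{mid}\ \mathsf U\ (\mathit{mid}\wedge\psi)),\\
\mathrm{Next}(\psi)&=\mathsf X(\mathit{mid}\ \mathsf U\ (s\wedge\neg e\wedge\psi)),\\
\mathrm{Some}(\psi)&=\neg e\ \mathsf U\ (s\wedge\neg e\wedge\psi),\\
\mathrm{Last}(\psi)&=\mathrm{Some}(\psi\wedge\mathsf X(\mathit{mid}\ \mathsf U\ e)).
\end{aligned}$$
Let $\mathit{eq}$ and $\mathit{lt}$ express $x=y$ and $x<y$, using $[y_k]$ for the bits of the answer. Both have size $O(m)$. When $\tau<\infty$, the formula
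$$\mathit{err}=\mathrm{Some}\Big(\mathrm{In}(\mathit{eq})\wedge\mathrm{Next}\big(\mathit{eq}\vee(\mathit{lt}\wedge\neg\mathrm{In}(\mathit{eq}))\big)\Big)$$
says that the answer exposes an error. The $m+2$ formulas are
$$\begin{aligned}
\varphi_k&=\mathsf{FG}\,x_k\qquad(1\le k\le m),\\
\varphi_{m+1}&=\mathrm{Last}\Big(\mathrm{In}\big(\textstyle\bigwedge_k(x_k\leftrightarrow\mathsf{FG}\,x_k)\big)\Big),\\
\varphi_{m+2}&=(\mathit{err}\wedge[c])\vee(\neg\mathit{err}\wedge\mathrm{Last}(b)).
\end{aligned}$$
Their total length is $O(m)$.

### The levels

The *outcome* of a trace is its vector of truth values, an element of $U\times\{0,1\}^2$. We identify Boolean combinations with sets of outcomes. If $e$ never occurs, the outcome is $(z,0,0)$, where $z$ depends only on the inputs.

Call a node an *end node* if its last letter is its first letter containing $e$. Under a strategy $\sigma$, an end node has a *type* $(S,t)$. Here $S$ is the set of the last block, or $\emptyset$ if there is no block. The bit $t$ is the truth value of $\varphi_{m+2}$, which is determined by the node and the answer of $\sigma$ there.

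At an end node of type $(S,t)$, and at every node below it, the set of possible outcomes is exactly
$$M_{S,t}=\{(z,\mathbf 1_{z\in S},t):z\in U\}.$$
These sets are distinct and all have size $2^m$, so none contains another.

Let $h$ be a node in which $e$ has not occurred. Every node at or below $h$ is comparable with an end node below $h$. Hence:

- $\mathsf G\langle E\rangle\beta$ holds at $h$ exactly when $\beta$ meets $M_{S,t}$ for every type $(S,t)$ occurring below $h$;
- $\forall\beta$ holds at $h$ exactly when $\beta$ contains all those sets $M_{S,t}$ and all outcomes $(z,0,0)$.

It follows that **removing a type below $h$, without adding any, strictly raises the level at $h$.** No conjunct is lost, and removing $(S,t)$ gains $\mathsf G\langle E\rangle\overline{M_{S,t}}$, where the bar denotes the complement.

**Claim.** Let $\sigma$ be maximally cooperative. Let $h$ contain no $e$ and spell a legal block sequence whose last block has set $S$ and bit $t$. Then no end node below $h$ has type $(S,1-t)$.

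*Proof.* Appending $e$ to $h$ gives an end node of type $(S,t)$.

Suppose an end node below $h$ has type $(S,1-t)$. Its block sequence is illegal. Indeed, the last block of $h$, possibly extended, has value at least $\mathrm{val}(S)$. In a legal sequence ending with the set $S$, it would have to be the final block, and the type would be $(S,t)$.

So at each such end node some $y$ exposes an error. Change the answer there to $(y,t)$. Doing this at all such nodes removes the type $(S,1-t)$ and adds no type. This contradicts maximality at $h$. ∎

### Counting states

For a map $f$ from the nonempty subsets of $U$ to $\{0,1\}$, let $h_f$ list all these sets legally, in increasing order of value, giving $S$ the bit $f(S)$. Choose the words $h_f$ so that they differ only in the signal $b$.

Suppose a maximally cooperative machine is in the same state after $h_f$ and $h_g$, where $f(S)\ne g(S)$. Let $w$ be a block with set $S$ and bit $0$, followed by a letter containing $e$.

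The machine gives the same answer at $h_fw$ and $h_gw$. The bits of earlier blocks affect neither $\mathit{err}$ nor $\mathrm{Last}(b)$. So the two end nodes have the same type.

Now apply the Claim to the prefixes of $h_f$ and $h_g$ that end with the block for $S$. It shows that the two types are $(S,f(S))$ and $(S,g(S))$, a contradiction. The $2^{2^{2^m}-1}$ words $h_f$ therefore lead to distinct states. ∎

## 6. Proof of Theorem 4

### (a) Nonexistence

The example resembles known games without admissible strategies [18]. Take inputs $e,a$, an output $t$, and
$$\mathcal A=\neg e\ \mathsf U\ (e\wedge a\wedge t),\qquad\mathcal G=\mathsf Fe\vee\mathsf{FG}\neg t.$$
The 77-level hierarchy applies the three modalities to $\mathcal A$, $\mathcal G$, $\mathcal A\wedge\mathcal G$, $\mathcal A\vee\mathcal G$ and $\mathcal A\to\mathcal G$. Here $\mathcal A$ implies $\mathcal G$, so each of these properties is equivalent to $\mathcal A$, $\mathcal G$ or true.

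Consider a node in which $e$ has not occurred. No strategy satisfies $\forall\mathcal A$ or $\mathsf G\langle E\rangle\mathcal A$ there, because the next input may be $e\wedge\neg a$. Outputting $t$ now and never again satisfies all the other conjuncts. So there is a unique maximal level at this node, and it contains $\forall\mathcal G$ and $\langle E\rangle\mathcal A$.

Suppose $\sigma$ is maximally cooperative. By $\langle E\rangle\mathcal A$, every $e$-free node has an $e$-free node at or below it where $\sigma$ outputs $t$. Go to such a node, append a letter without $e$, and repeat. The resulting trace has no $e$ and infinitely many $t$. It violates $\forall\mathcal G$ at the root, a contradiction.

### (b) The decision procedure

First make the inputs binary by reading the input signals one at a time. A step from $q$ now passes through auxiliary states. Each has a single action and the same priorities and acceptance-set memberships as $q$. The size grows polynomially. Strategies correspond bijectively, and levels at original nodes are unchanged. Let $Q'$ be the new state set.

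For $K\subseteq Q'\times2^D$, define an arena with state set $K$. We call $L$ the *label* of $(q,L)$.

- An action at $(q,L)$ is a triple $(o,L_0,L_1)$ such that, for $i=0,1$, the pair $(\delta(q,o,i),L_i)$ is in $K$ and $L_i$ contains all hereditary conjuncts of $L$. Input $i$ leads to that pair.
- The priority of $(q,L)$ is the priority of $q$ in the condition that (P) gives for the $\forall$-conjuncts of $L$.
- Each conjunct $\gamma$ of the form $\langle E\rangle\psi$ or $\mathsf G\langle E\rangle\psi$ gives the obligation $(\{(q,L)\in K:\gamma\in L\},\psi)$. We also add a trivial obligation.

This arena has size $(2^{|D|}N)^{O(1)}$, and Theorem 5(a) applies to it. We need two facts.

*Fact 1. A solution projects to a strategy whose level at each node contains the label.*

Along a branch, the $\forall$-part of the label grows and eventually stabilizes. By (S1), the branch satisfies every enforced property that occurs in its labels. Condition (S2) gives the $\langle E\rangle$-conjuncts. It also gives the $\mathsf G\langle E\rangle$-conjuncts, because they are inherited by the labels of all descendants.

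*Fact 2. If $(q_h,\mathrm{Lev}(\sigma,h))\in K$ for all $h$, then labelling $\sigma$ by its levels gives a solution.*

The actions are allowed by heredity. Every branch satisfies the eventual $\forall$-part of its labels, which gives (S1). Every node on a witness for $\langle E\rangle\psi$ itself satisfies $\langle E\rangle\psi$, and $\mathsf G\langle E\rangle\psi$ is hereditary. This gives (S2).

First solve the game for $K=Q'\times2^D$. By the two facts, the maximal sets realizable from $q$ are exactly the maximal $L$ for which $(q,L)$ has a solution.

Next delete from $K$ each pair $(q,L)$ in which $q$ is an original state and $L$ is not a maximal realizable set from $q$. Solve the new game. By Fact 1, a solution from any $(q_0,L)$ projects to a maximally cooperative strategy. By Fact 2, every maximally cooperative strategy gives such a solution. This decides existence. Theorem 5 supplies a finite-state solution, and composing its binary steps gives the Moore machine. ∎

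With the translation used for Corollary 2(c), part (b) gives a doubly exponential procedure for LTL hierarchies with $2^{O(\ell)}$ conjuncts of all three kinds. This includes the 77-level hierarchy.
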